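\documentclass{amsart}
\usepackage{amsthm,amssymb,enumitem}

\newcommand{\inprod}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\rk}[2]{|#1\rangle\langle #2|}
\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\HilbX}{\cat{Hilb}_{C_0(X)}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Frobenius structures without units over Hilbert C*-modules}
\author{Claude}
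\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify all dagger Frobenius semigroups in the category of Hilbert $C_0(X)$-modules, for an arbitrary locally compact Hausdorff space $X$. They need not be unital, special, or commutative.
  The special ones correspond to bundles of Hilbert--Schmidt operators, with a chosen unit section, over Hausdorff \'etale spaces over $X$. Every other one factors uniquely through a special one.
  The unital case gives Heunen and Reyes's correspondence with bundles of finite-dimensional C*-algebras, without their hypotheses of speciality and paracompactness.
  Commutative special H*-algebras correspond to Hausdorff \'etale spaces, which answers a question of theirs.
  For paracompact $X$, the Brauer group of central special dagger Frobenius semigroups is all of $H^3(X,\Z)$.
\end{abstract}
\maketitle

\section{Introduction}

In categorical quantum mechanics, an algebra of observables is a \emph{dagger Frobenius structure}. Among Hilbert spaces, these are the finite-dimensional C*-algebras~\cite{vicary}. Heunen and Reyes let the Hilbert space vary over a locally compact Hausdorff space $X$, by working in the category $\HilbX$ of Hilbert $C_0(X)$-modules. Their main theorem~\cite[Theorem~7.7]{hr} says that, for paracompact $X$, special dagger Frobenius structures correspond to locally trivial bundles of C*-algebras of bounded finite dimension. It is the unit that forces this finiteness, and for that reason Abramsky and Heunen proposed to do without it~\cite{ah}. This article drops the unit, speciality, and paracompactness together, and classifies the resulting \emph{dagger Frobenius semigroups} up to unitary isomorphism.
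\begin{itemize}
  \item Over a point, a special one is a direct sum of spaces of Hilbert--Schmidt operators, each with multiplication $x \cdot z = x r^\dag z$ for an operator $r$ of Hilbert--Schmidt norm one (see Section~\ref{sec:blocks}). The operators may be rectangular and infinite, and $r$ is otherwise arbitrary.

  \item Over $X$, the summands of the fibres form a Hausdorff space $Y$ with a local homeomorphism $p \colon Y \to X$. Special dagger Frobenius semigroups correspond exactly to triples $(p,F,r)$, where $F$ is a bundle of Hilbert--Schmidt operators over $Y$ and $r$ is a unit section (see Sections~\ref{sec:rees} and~\ref{sec:etale}).

  \item An arbitrary one has multiplication
  \[
    \mu = d^\dag \circ \mu_r \circ (d \otimes d),
  \]
  where $\mu_r$ is the multiplication of such a triple, and $d$ is a morphism for which $dd^\dag$ is a strictly positive function on $Y$. All these data are unique. This is our main result, Theorem~\ref{thm:main} (in Section~\ref{sec:speciality}).
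\end{itemize}
The classification has the following consequences, two of which concern questions left open in the introduction of~\cite{hr}.
\begin{itemize}
  \item The theorem of Heunen and Reyes holds for all dagger Frobenius structures, special or not, over any $X$ (see Section~\ref{sec:units}).

  \item They ask for a characterisation of \emph{commutative H*-algebras}, and suggest that branched coverings~\cite{pt} might occur. The commutative special H*-algebras turn out to be precisely the Hausdorff \'etale spaces over $X$. Thus there may be infinitely many sheets, and sheets may end, but they never branch. We also determine the noncommutative ones (see Section~\ref{sec:commutativity}).

  \item They propose to classify \emph{central} structures by a Brauer group. Without units, this group is $H^3(X,\Z)$ for paracompact $X$, whereas unital structures only reach torsion classes (see Section~\ref{sec:brauer}).
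\end{itemize}

The closest earlier result without units is due to Poinsot~\cite{poinsot}, who completed the programme of~\cite{ah} for commutative dagger Frobenius semigroups over a point, and showed by example that noncommutative ones need not be semisimple. To our knowledge the noncommutative classification is new even over a point, and the commutative one is new over general $X$. Chirvasitu~\cite{chirvasitu} recently corrected the description of dual objects in~\cite{hr} and freed it from paracompactness. That bears on the unital case only, and our proofs do not use dual objects. Special dagger Frobenius semigroups are called unitary condensation algebras in~\cite{chjp}, following~\cite{gjf}; the splitting theorem of~\cite{chjp} for C*-correspondences concerns the unital ones.

Several ingredients are classical. Section~\ref{sec:blocks} follows the pattern of the structure theory of H*-algebras~\cite{ambrose} and their weighted variants~\cite{smiley,saworotnow}, where an involution is assumed. The product $xr^\dag z$ is that of Rees matrix semigroups~\cite{rees}. The operator that we use to construct $Y$ is the projection onto the centre from state sum constructions~\cite{laudapfeiffer}. Semigroups of square-summable functions on a sheaf appear in~\cite{henry}, and \'etale spaces are described as Hilbert modules over locales in~\cite{resende}.

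\section{Frobenius semigroups}\label{sec:semigroups}

This section fixes conventions, introduces the objects to be classified, and studies their regular representations.
Throughout, $X$ is a locally compact Hausdorff space, and inner products are linear in the second variable. \emph{Morphisms} in $\HilbX$ are adjointable maps, and $\sigma$ is the swap map. Write $\Lin(E)$ for the C*-algebra of endomorphisms of $E$, and $\K(E)$ for the closed ideal spanned by the operators $\rk{x}{x'} \colon z \mapsto x\inprod{x'}{z}$.

We identify a Hilbert $C_0(X)$-module $E$ with the continuous field of Hilbert spaces $(E_t)_{t \in X}$ of which it is the module of sections vanishing at infinity; see~\cite[Chapter~10]{dixmier}, \cite{dg}, and~\cite[Section~4]{hr} as amended in~\cite{chirvasitu}. Fields need not be locally trivial, and fibres may have any dimension. Tensor products are computed fibrewise, and each vector in $E_t$ is the value of an element of $E$. The total space $|E| = \coprod_t E_t$ is Hausdorff. For $x \in E$, the open tubes
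\[
  \{ \xi \in E_t \mid t \in U,\ \|\xi - x(t)\| < \varepsilon \},
\]
with $U \ni t_0$ open and $\varepsilon>0$, form a neighbourhood basis at $x(t_0)$. A set of local sections is \emph{total} when its values span a dense subspace of each fibre. We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
  \item A total set of sections of a family of Hilbert spaces, with continuous inner products, is continuous for a unique structure of a field.
  \item A uniformly bounded family of operators $f_t \colon E_t \to E'_t$ that takes a total set of continuous local sections to continuous sections preserves continuity of all sections. If the $f_t$ are isometries, it then also reflects continuity.
  \item Morphisms are the uniformly bounded families such that $(f_t)$ and $(f_t^\dag)$ both preserve continuity. In particular, morphisms $C_0(X) \to E$ are bounded continuous sections. A morphism has dense range if and only if each $f_t$ does.
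\end{enumerate}

\begin{definition}\label{def:semigroup}
  A \emph{semigroup} in $\HilbX$ is an object $E$ with a morphism $\mu \colon E \otimes E \to E$ such that $\mu(\mu \otimes 1) = \mu(1 \otimes \mu)$. It is \emph{dagger Frobenius} when
  \begin{equation}\label{eq:frobenius}
    (\mu \otimes 1)(1 \otimes \mu^\dag) = \mu^\dag \mu = (1 \otimes \mu)(\mu^\dag \otimes 1),
  \end{equation}
  \emph{special} when $\mu\mu^\dag = 1$, and \emph{commutative} when $\mu\sigma = \mu$. A \emph{dagger Frobenius structure} is a dagger Frobenius semigroup with a unit $\eta \colon C_0(X) \to E$.
\end{definition}

The two equations in~\eqref{eq:frobenius} are each other's dagger, so either one suffices. All these equations can be checked fibrewise.

\begin{remark}
  Given a unit, it is enough to equate the outer terms of~\eqref{eq:frobenius}, as~\cite{hr} does. Without a unit the middle term is part of the usual definition~\cite{ah,poinsot}, and it is needed. Indeed, \emph{any} operator $H_1 \otimes H_2 \to H_3$ extends by zero to an associative multiplication on $H_1 \oplus H_2 \oplus H_3$ for which both outer terms vanish.
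\end{remark}

For $x \in E$, write $L_x = \mu(x \otimes 1)$ and $R_x = \mu(1 \otimes x)$. Let $A$ be the C*-subalgebra of $\Lin(E)$ generated by all $L_x$, and $B$ that generated by all $R_x$. Evaluation at $t$ maps $A$ and $B$ onto the corresponding algebras of the fibre $(E_t,\mu_t)$.

\begin{lemma}\label{lem:regular}
  If $(E,\mu)$ is a dagger Frobenius semigroup, $a \in A$, and $b \in B$, then
  \[
    a\mu = \mu(a \otimes 1), \qquad b\mu = \mu(1 \otimes b), \qquad ab = ba \in \K(E).
  \]
\end{lemma}
\begin{proof}
  Associativity gives the first equation for $a = L_x$. The Frobenius law gives $\mu^\dag L_x = (L_x \otimes 1)\mu^\dag$, whose dagger is the first equation for $a = L_x^\dag$. Hence it holds for all $a \in A$, and the second is symmetric. The first equation implies that $a$ commutes with every $R_z$. Since $A$ is self-adjoint, it commutes with $B$.

  For $x,z \in E$, the Frobenius law shows
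  \[
    R_z^\dag L_x = (1 \otimes z^\dag)\mu^\dag\mu(x \otimes 1) = T_{\mu^\dag x},
    \qquad\text{where}\quad T_\xi = (1 \otimes z^\dag\mu)(\xi \otimes 1).
  \]
  The map $\xi \mapsto T_\xi$ is bounded and linear on $E \otimes E$, and $T_{x_1 \otimes x_2} = \rk{x_1}{L_{x_2}^\dag z}$. So $R_z^\dag L_x \in \K(E)$. Therefore $(L_xR_z)^\dag(L_xR_z) = L_x^\dag(R_z^\dag L_x)R_z$ lies in the closed ideal $\K(E)$, and hence so does $L_xR_z$. Taking adjoints, every product of $L_x$ or $L_x^\dag$ with $R_z$ or $R_z^\dag$ lies in $\K(E)$. As $A$ and $B$ commute, $AB \subseteq \K(E)$.
\end{proof}

\section{Rees bundles}\label{sec:rees}

We now construct the special dagger Frobenius semigroups that will turn out to be the only ones. We first do so over a point, then over a space $Y$, and finally push the result down to $X$.

Let $V$ and $W$ be nonzero Hilbert spaces. Regard $V \otimes W$ as the space of Hilbert--Schmidt operators $\overline{W} \to V$. It has a \emph{ternary product} $[x,x',x''] = x x'^\dag x''$, that is,
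\[
  [v_1 \otimes w_1, v_2 \otimes w_2, v_3 \otimes w_3] = \inprod{w_2}{w_1}\inprod{v_2}{v_3}\, v_1 \otimes w_3 .
\]
The operators $[x,x',-]$ generate the C*-algebra $\K(V) \otimes 1$. Isomorphisms between algebras of compact operators are spatial, so the following are equivalent for a unitary $V \otimes W \to V' \otimes W'$: it preserves ternary products; it carries $\K(V) \otimes 1$ onto $\K(V') \otimes 1$; it is a tensor product of unitaries $V \to V'$ and $W \to W'$.

Each $r \in V \otimes W$ defines a multiplication $\mu_r(x \otimes z) = [x,r,z]$. Equivalently,
\begin{equation}\label{eq:rees}
  \mu_r = 1_V \otimes \varepsilon \otimes 1_W,
  \qquad\text{where}\quad \varepsilon(w \otimes v) = \inprod{r}{v \otimes w}.
\end{equation}
It is associative, all three terms of~\eqref{eq:frobenius} equal $1_V \otimes \varepsilon^\dag\varepsilon \otimes 1_W$, and $\mu_r\mu_r^\dag = \|r\|^2$. Norms of elements of $V \otimes W$ are always Hilbert--Schmidt norms.

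\begin{definition}
  An \emph{operator bundle} over a locally compact Hausdorff space $Y$ is a field of Hilbert spaces $F$ with a ternary product on each fibre, subject to the following. Each point has an open neighbourhood $U$, fields $V$ and $W$ of nonzero Hilbert spaces over $U$, and a unitary isomorphism of fields $F|_U \simeq V \otimes W$ preserving ternary products.
\end{definition}

The fields $V$ and $W$ need not exist globally; Section~\ref{sec:brauer} identifies the obstruction.

\begin{definition}
  An \emph{\'etale space} over $X$ is a local homeomorphism $p \colon Y \to X$, not necessarily surjective. Write $Y_t = p^{-1}(t)$. A \emph{sheet} is an open set $U \subseteq Y$ on which $p$ is injective; write $s_U \colon p(U) \to U$ for the inverse.

  A \emph{Rees bundle} $(p,F,r)$ over $X$ consists of an \'etale space $p \colon Y \to X$ with $Y$ Hausdorff, an operator bundle $F$ over $Y$, and a continuous section $r$ of $F$ with $\|r(y)\|=1$ for all $y$. An \emph{isomorphism} of Rees bundles is a homeomorphism $Y \to Y'$ over $X$, together with a unitary isomorphism of fields $F \to F'$ covering it that preserves ternary products and takes $r$ to $r'$.
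\end{definition}

Such a space $Y$ is locally compact. If $\varphi \in C_c(Y)$, then $t \mapsto \sum_{y \in Y_t} \varphi(y)$ is in $C_c(X)$, as one sees from a partition of unity subordinate to sheets. Hence by (F1) there is a field $p_*F$ over $X$ with fibres
\[
  (p_*F)_t = \bigoplus_{y \in Y_t} F_y,
\]
in which the compactly supported continuous sections of $F$ form a total set of continuous sections. For a sheet $U$, the inclusions $F_{s_U(t)} \to (p_*F)_t$ and their adjoints preserve continuity by (F2).

\begin{proposition}\label{prop:construction}
  If $(p,F,r)$ is a Rees bundle, then $p_*F$ is a special dagger Frobenius semigroup under the multiplication $\mu_r$ that is $\mu_{r(y)}$ on $F_y \otimes F_y$, and zero on $F_y \otimes F_{y'}$ for $y \neq y'$.
\end{proposition}
\begin{proof}
  Each fibre is a direct sum of special dagger Frobenius semigroups, so we only have to see that $\mu_r$ is a morphism. Formula~\eqref{eq:rees} holds locally on $Y$, so the families $\mu_{r(y)}$ and $\mu_{r(y)}^\dag$ preserve continuity over $Y$. Thus $\mu_r$ takes $x \otimes z$, for compactly supported continuous sections $x,z$ of $F$, to another such section. Its adjoint takes a section $x$ with compact support in a sheet $U$ to the section $t \mapsto \mu_{r(y)}^\dag x(y)$, where $y = s_U(t)$, extended by zero. This is continuous too. Now apply (F2) and (F3).
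\end{proof}

We write $\mu_s$ for the multiplication defined in the same way by any bounded continuous section $s$ of $F$. Its norm is $\sup_y \|s(y)\|$.

\section{Blocks}\label{sec:blocks}

This section treats the case where $X$ is a point. There is no involution on the semigroup to work with, and the C*-algebras $A$ and $B$ take its place.

\begin{theorem}\label{thm:point}
  Let $(H,\mu)$ be a special dagger Frobenius semigroup in $\cat{Hilb}$. There are an orthogonal decomposition $H = \bigoplus_i H_i$, unitaries $H_i \simeq V_i \otimes W_i$, and unit vectors $r_i \in H_i$, such that $\mu = \bigoplus_i \mu_{r_i}$.

  In any such decomposition, $A$ acts on $H_i$ as $\K(V_i) \otimes 1$, and $B$ as $1 \otimes \K(W_i)$. An operator commutes with $A$ and $B$ if and only if it is a scalar on each $H_i$. The subspaces $H_i$, their ternary products, and the vectors $r_i$ are determined by $\mu$.
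\end{theorem}
We call the $H_i$ the \emph{blocks} of $H$.
\begin{proof}
  Because $\mu$ is surjective, $A$ and $B$ act nondegenerately. By Lemma~\ref{lem:regular}, the closed span $C$ of $AB$ is a nondegenerate C*-algebra of compact operators. Approximate units of $A$ and $B$ converge strongly to $1$, so the commutant $C'$ equals $(A \cup B)'$. Every $T \in C'$ therefore satisfies
  \begin{equation}\label{eq:centroid}
    T(x \cdot z) = (Tx) \cdot z = x \cdot (Tz).
  \end{equation}
  It follows that $ST(x \cdot z) = (Sx) \cdot (Tz) = TS(x \cdot z)$ for $S,T \in C'$. So $C'$ is commutative. A nondegenerate C*-algebra of compact operators is a direct sum of algebras $\K(H_i)$, each acting with some multiplicity~\cite[Section~1.4]{arveson}. Here all multiplicities must be one. Thus $H = \bigoplus_i H_i$, where the projections onto the $H_i$ lie in $C'$, and $C$ acts irreducibly on each $H_i$. Applying~\eqref{eq:centroid} to these projections shows that $\mu$ is the direct sum of its restrictions $H_i \otimes H_i \to H_i$. Hence we may assume that $C = \K(H) \neq 0$.

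  The von Neumann algebras $M = A''$ and $N = B''$ commute and together act irreducibly, so $M$ is a factor. We show that it has type I. Choose positive $a \in A$ and $b \in B$ with $ab \neq 0$. For small $\lambda>0$, the spectral projections $e \in M$ of $a$ and $f \in N$ of $b$ for the interval $[\lambda,\infty)$ satisfy $ef \neq 0$. Since $\lambda^2 ef \leq ab$, the projection $ef$ has finite rank. The normal $*$-homomorphism $m \mapsto mf$ is nonzero on the factor $M$, and hence injective. It maps $eMe$ into the operators on $efH$. So $eMe$ is finite-dimensional, and $M$ contains a minimal projection.

  Therefore $H \simeq V \otimes W$ with $M = \Lin(V) \otimes 1$, and irreducibility forces $N = 1 \otimes \Lin(W)$. The first two equations of Lemma~\ref{lem:regular} extend to $a \in M$ and $b \in N$ by normality. They say that
  \[
    \mu \colon V \otimes (W \otimes V) \otimes W \to V \otimes W
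  \]
  intertwines the actions of $\Lin(V)$ and $\Lin(W)$ on the outer factors. Hence $\mu = 1_V \otimes \varepsilon \otimes 1_W$ for a functional $\varepsilon$, which has norm one by speciality. This is~\eqref{eq:rees}, and proves existence.

  Now take any decomposition as in the statement. For $v \otimes w \in H_i$, the operator $L_{v \otimes w}$ vanishes on the other summands, and is $\rk{v}{u} \otimes 1$ on $H_i$, where $\inprod{u}{-} = \varepsilon_i(w \otimes -)$. For some $w$ we have $u \neq 0$, and then $L_{v \otimes w}L_{v' \otimes w}^\dag = \|u\|^2 \rk{v}{v'} \otimes 1$. So $A$ is the $c_0$-direct sum of the algebras $\K(V_i) \otimes 1$, and likewise for $B$. This gives the description of $(A \cup B)'$, whose minimal projections determine the $H_i$. The restriction of $A$ determines the ternary product on $H_i$, and then $x \cdot z = [x,r_i,z]$ determines $r_i$.
\end{proof}

\begin{example}
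  For $W = \C$ we get any Hilbert space $V$ with $x \cdot z = \inprod{r}{z}\,x$. For $V = W = \ell^2$ and $r = \operatorname{diag}(2^{-n/2})_{n \geq 1}$ we get an infinite-dimensional block without left or right annihilators. In both cases the product is special and dagger Frobenius.
\end{example}

\section{\'Etale spaces}\label{sec:etale}

Next we show that the blocks of the fibres fit together into a Rees bundle. Throughout this section, $(E,\mu)$ is a special dagger Frobenius semigroup in $\HilbX$.

Let $Y_t$ be the set of blocks of $E_t$, and let $p \colon Y = \coprod_t Y_t \to X$ be the projection. For $y \in Y_t$, write $F_y \subseteq E_t$ for the block itself, $e_y$ for the projection onto it, and $r(y) \in F_y$ for its distinguished unit vector. The map $r \colon Y \to |E|$ is injective, and we give $Y$ the subspace topology. Then $Y$ is Hausdorff and $p$ is continuous. We call $Y$ the \emph{spectrum} of $E$.

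So far the vectors $r(y)$ have only been found one fibre at a time. The next lemma detects them by morphisms.

\begin{lemma}\label{lem:twist}
  Set $P = \mu\sigma\mu^\dag$ and $\Delta = (P \otimes P)\mu^\dag$. Then $P_t$ is the orthogonal projection onto the closed span of the orthonormal set $r(Y_t)$, and
  \[
    \Delta_t\, r(y) = q(y)\, r(y) \otimes r(y), \qquad\text{where}\quad q(y) = \tr\big((r(y)^\dag r(y))^2\big) > 0.
  \]
\end{lemma}
\begin{proof}
  It suffices to consider one block $V \otimes W$. Write $r = \sum_j v_j \otimes w_j$. By~\eqref{eq:rees},
  \begin{align*}
    \mu^\dag(v \otimes w) &= \textstyle\sum_j (v \otimes w_j) \otimes (v_j \otimes w), \\
    \mu\sigma\mu^\dag(v \otimes w) &= \textstyle\sum_j \varepsilon(w \otimes v)\, v_j \otimes w_j = \inprod{r}{v \otimes w}\, r.
  \end{align*}
  So $\Delta r$ is the multiple of $r \otimes r$ by $\inprod{r \otimes r}{\mu^\dag r} = \inprod{rr^\dag r}{r} = \tr((r^\dag r)^2)$.
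\end{proof}

\begin{proposition}\label{prop:etale}
  The map $p \colon Y \to X$ is a local homeomorphism.
\end{proposition}
\begin{proof}
  Let $y_0 \in Y_{t_0}$ and $q_0 = q(y_0)$. Choose $z \in E$ with $z(t_0) = r(y_0)$. Replacing $z$ by $Pz$, we may write $z(t) = \sum_{y \in Y_t} z_y\, r(y)$ with $z_y \in \C$. We claim that
  \begin{equation}\label{eq:distance}
    \dist\big(z(t), r(Y_t)\big) \to 0 \qquad\text{as } t \to t_0.
  \end{equation}
  The continuous section $\Delta z - q_0\, z \otimes z$ vanishes at $t_0$. Its squared norm at $t$ is
  \begin{equation}\label{eq:defect}
    \sum_{y \in Y_t} |z_y|^2\, |q(y) - q_0 z_y|^2 \;+\; q_0^2 \sum_{y \neq y' \in Y_t} |z_y|^2 |z_{y'}|^2,
  \end{equation}
  so both sums tend to $0$. Put $n(t) = \|z(t)\|^2$. This tends to $1$, so $Y_t$ is nonempty for $t$ near $t_0$. Let $y(t) \in Y_t$ maximise $|z_y|^2$, with maximum $m(t)$. The second sum in~\eqref{eq:defect} is
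  \[
    n(t)^2 - \textstyle\sum_y |z_y|^4 \geq n(t)\big(n(t) - m(t)\big) \geq 0,
  \]
  and hence $m(t) \to 1$. The first sum now shows that the distance from $z_{y(t)}$ to the positive number $q(y(t))/q_0$ tends to $0$. As $|z_{y(t)}| \to 1$, it follows that $z_{y(t)} \to 1$. Therefore
  \[
    \|z(t) - r(y(t))\|^2 = n(t) - m(t) + |z_{y(t)} - 1|^2 \to 0,
  \]
  which proves~\eqref{eq:distance}.

  The tubes around $z$ cut out a neighbourhood basis of $y_0$ in $Y$. By~\eqref{eq:distance}, $p$ maps each of these neighbourhoods onto a neighbourhood of $t_0$. So $p$ is open. Distinct vectors in $r(Y_t)$ are at distance $\sqrt{2}$, so $p$ is injective on the part of $Y$ in a tube of radius $\frac12$. A continuous, open, locally injective map is a local homeomorphism.
\end{proof}

Having found the base space $Y$, we spread $E$ out over it.

\begin{lemma}\label{lem:field}
  The spaces $F_y$ form a field $F$ over $Y$ with $p_*F \simeq E$. The section $r$ is continuous, and $A$ and $B$ preserve continuity of sections of $F$.
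\end{lemma}
\begin{proof}
  Consider the local sections $t \mapsto a_t b_t\, r(s_U(t))$ of $E$, for $a \in A$, $b \in B$, and sheets $U$. They are continuous, and they form a total set by Theorem~\ref{thm:point}. Fix a sheet $U'$. The projection $e_{s_{U'}(t)}$ fixes the value of such a section where $s_U(t) = s_{U'}(t)$, and annihilates it elsewhere. The set where $s_U = s_{U'}$ is open in $p(U) \cap p(U')$ because $U$ and $U'$ are sheets, and closed because $Y$ is Hausdorff. By (F2), the family $e_{s_{U'}(t)}$ therefore preserves continuity over $p(U')$.

  It follows that the sections $y \mapsto e_y\, x(p(y))$, for $x \in E$, have continuous inner products. They define the field $F$ by (F1). By (F2), a section of $F$ over a sheet is continuous if and only if it is continuous as a local section of $E$. This gives the claims about $r$, $A$, and $B$. It also shows that the unitaries $\bigoplus_{y \in Y_t} F_y \to E_t$ preserve continuity, so that $p_*F \simeq E$.
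\end{proof}

\begin{lemma}\label{lem:operatorbundle}
  With the ternary products of Theorem~\ref{thm:point}, $F$ is an operator bundle.
\end{lemma}
\begin{proof}
  Choose a factorisation $F_y = V_y \otimes W_y$ of each block, and fix $y_0 \in Y$. We first find a continuous section near $y_0$ that consists of simple tensors.

  Take unit vectors $v \in V_{y_0}$ and $w \in W_{y_0}$. By Theorem~\ref{thm:point} there are positive $a \in A$ and $b \in B$ that act on $F_{y_0}$ as $\rk{v}{v} \otimes 1$ and $1 \otimes \rk{w}{w}$. Put $k = ab$. It acts on $F_y$ as an operator $k_y = a_y \otimes b_y$, with $a_y$ and $b_y$ compact and positive. Let $\xi$ be a bounded continuous section of $F$ with $\xi(y_0) = v \otimes w$.

  Since $k \in \K(E)$ by Lemma~\ref{lem:regular}, the family $k_y - \rk{\xi(y)}{\xi(y)}$ is a uniform limit of finite sums $\sum_j \rk{\xi_j(y)}{\xi'_j(y)}$ with $\xi_j,\xi_j'$ continuous sections of $F$. The operator norm of such a sum is $\|G(y)^{1/2}G'(y)^{1/2}\|$, where $G$ and $G'$ are the Gram matrices of the $\xi_j$ and of the $\xi'_j$. This is continuous in $y$. Hence the operator norm of $k_y - \rk{\xi(y)}{\xi(y)}$ is continuous, and it vanishes at $y_0$.

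  So for $y$ near $y_0$, the operator $k_y$ is at distance less than $\frac14$ from a projection of rank one. It then has a simple eigenvalue above $\frac34$, and the rest of its spectrum lies below $\frac14$. The operator $a_y \otimes b_y$ has an orthonormal eigenbasis of simple tensors, so the top eigenspace is spanned by a simple tensor. Let $f$ be a continuous function that is $0$ on $[0,\frac14]$ and $1$ on $[\frac34,\infty)$. The section $f(k)\xi$ is continuous, lies in that eigenspace, and is nonzero at $y_0$. Normalising it gives a continuous section $\omega$ over an open neighbourhood $U$ of $y_0$, with $\omega(y) = v_y \otimes w_y$ for unit vectors $v_y$ and $w_y$.

  Let $V$ be the field over $U$ generated by the sections $a'\omega$ for $a' \in A$, and $W$ that generated by the sections $b'\omega$ for $b' \in B$. Their fibres are $V_y \otimes w_y \simeq V_y$ and $v_y \otimes W_y \simeq W_y$. The resulting unitaries $(V \otimes W)_y \to F_y$ preserve ternary products. They take the total set of sections $a'\omega \otimes b'\omega$ to the continuous sections $a'b'\omega$. By (F2) they form an isomorphism of fields.
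\end{proof}

We can now classify the special case.

\begin{theorem}\label{thm:special}
  For any locally compact Hausdorff space $X$, the assignment $(p,F,r) \mapsto (p_*F,\mu_r)$ is an equivalence from the groupoid of Rees bundles over $X$ to the groupoid of special dagger Frobenius semigroups in $\HilbX$ and multiplicative unitaries.
\end{theorem}
\begin{proof}
  It is essentially surjective by Proposition~\ref{prop:etale} and Lemmas~\ref{lem:field} and~\ref{lem:operatorbundle}, and it is clearly faithful.

  If $(p,F,r)$ is a Rees bundle, the blocks of $p_*F$ are the $F_y$, by Theorem~\ref{thm:point}. Thus $r$ gives a continuous bijection from $Y$ to the spectrum of $p_*F$. It is a map of \'etale spaces over $X$, and hence a homeomorphism. Now let $u \colon p_*F \to p'_*F'$ be a multiplicative unitary. By Theorem~\ref{thm:point} it maps each $F_y$ onto some $F'_{\theta(y)}$, preserving ternary products and taking $r(y)$ to $r'(\theta(y))$. Since $u$ is a homeomorphism of total spaces, $\theta$ is a homeomorphism. Over a sheet, continuity in $F$ is the same as continuity in $p_*F$, and likewise for $F'$. So $u$ comes from an isomorphism of Rees bundles.
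\end{proof}

\section{Speciality}\label{sec:speciality}

It remains to remove speciality. The operator $\mu\mu^\dag$ need not be invertible, and the closure of its range need not be a direct summand, so rescaling the multiplication is not enough. We use a factorisation instead. Call $h \in \Lin(E)$ \emph{central} when $h\mu = \mu(h \otimes 1) = \mu(1 \otimes h)$. Continuous functions of a self-adjoint central morphism are central, by polynomial approximation.

\begin{proposition}\label{prop:factorisation}
  Let $(E_0,\mu_0)$ be a special dagger Frobenius semigroup, and $d \colon E \to E_0$ a morphism with dense range such that $dd^\dag$ is central. Then $\mu = d^\dag\mu_0(d \otimes d)$ makes $E$ a dagger Frobenius semigroup, and $\mu\mu^\dag = (d^\dag d)^3$.

  Every dagger Frobenius semigroup $(E,\mu)$ arises in this way. If $(E_0',\mu_0',d')$ gives the same $\mu$, there is a unique multiplicative unitary $u \colon E_0 \to E_0'$ with $ud = d'$.
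\end{proposition}
\begin{proof}
  Put $h = dd^\dag$. By centrality, both sides of the associative law equal $d^\dag h\mu_0(\mu_0 \otimes 1)(d \otimes d \otimes d)$, and both sides of the first equation of~\eqref{eq:frobenius} equal $(d^\dag \otimes d^\dag)\mu_0^\dag h\mu_0(d \otimes d)$. Moreover $\mu\mu^\dag = d^\dag h^2 d = (d^\dag d)^3$.

  For uniqueness, this last formula gives $d^\dag d = d'^\dag d'$. As both ranges are dense, $dx \mapsto d'x$ extends to a unique unitary $u$. Then $d^\dag\mu_0(d \otimes d) = d^\dag u^\dag\mu_0'(u \otimes u)(d \otimes d)$. Since $d^\dag$ is injective and $d \otimes d$ has dense range, $u$ is multiplicative.

  For existence, let $(E,\mu)$ be given, and put $c = \mu\mu^\dag$. Then
  \[
    c\mu = \mu(\mu \otimes 1)(1 \otimes \mu^\dag) = \mu(1 \otimes \mu)(1 \otimes \mu^\dag) = \mu(1 \otimes c),
  \]
  and symmetrically $c\mu = \mu(c \otimes 1)$. So $g = c^{1/6}$ is central. Let $E_0$ be the closure of $gE$, and let $d \colon E \to E_0$ be $x \mapsto gx$. It has dense range, and its adjoint is the restriction of $g$. The fibre $(E_0)_t$ is the closure of the range of $\mu_t$, and $g_t$ is injective on it.

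  Take the polar decomposition $\mu_t = g_t^3 m_t$, so that $m_t$ is a partial isometry onto $(E_0)_t$. Its initial space is the closure of $\mu_t^\dag g_t^2 E_t = (g_t \otimes g_t)\mu_t^\dag E_t$, which lies in $(E_0)_t \otimes (E_0)_t$. Hence $m_t$ restricts to a coisometry $(\mu_0)_t \colon (E_0)_t \otimes (E_0)_t \to (E_0)_t$. Fibrewise we have $g^3\mu_0 = \mu$ and $\mu_0^\dag g^3 = \mu^\dag$. Cancelling $g^3$ shows that $g$ is central for $\mu_0$. Consequently, for $x,z \in E_0$,
  \[
    \mu_0(g^4x \otimes z) = g\mu(x \otimes z) \in E_0,
    \qquad
    \mu_0^\dag(g^5x) = (g \otimes g)\mu^\dag x \in E_0 \otimes E_0.
  \]
  The sections $g^4x \otimes z$ and $g^5x$ form total sets, so $\mu_0$ is a morphism by (F2) and (F3).

  On $E_0$, the associative law for $\mu$ is that for $\mu_0$ multiplied by $g^6$, and the Frobenius law for $\mu$ is that for $\mu_0$ multiplied by $g^6 \otimes 1$. These factors are injective on each fibre, so $(E_0,\mu_0)$ is a special dagger Frobenius semigroup. Finally, $dd^\dag = g^2$ is central. The morphism $d^\dag\mu_0(d \otimes d) = g\mu_0(g \otimes g)$ and $\mu$ both take values in $E_0$, and they agree after multiplication by $g^3$. So they are equal.
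\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
  Let $X$ be a locally compact Hausdorff space. Let $(p \colon Y \to X, F, r)$ be a Rees bundle, and $d \colon E \to p_*F$ a morphism in $\HilbX$ such that $dd^\dag$ is multiplication by a bounded continuous function $h \colon Y \to (0,\infty)$. Then
  \[
    \mu = d^\dag \circ \mu_r \circ (d \otimes d)
  \]
  makes $E$ a dagger Frobenius semigroup. Moreover:
  \begin{enumerate}[label=(\alph*)]
    \item every dagger Frobenius semigroup in $\HilbX$ is of this form;
    \item a unitary $u \colon E \to E'$ between two such semigroups is multiplicative if and only if $d'u = \gamma d$ for a unitary $\gamma$ induced by an isomorphism of Rees bundles, and that isomorphism is then unique;
    \item $\mu$ is special if and only if $d$ is unitary.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Multiplication by a bounded continuous function on $Y$ is a central morphism of $p_*F$. Conversely, a positive central morphism $T$ commutes with $A$ and $B$. By Theorem~\ref{thm:point} it is a scalar $h(y)$ on each $F_y$, and $h(y) = \inprod{r(y)}{Tr(y)}$ is bounded and continuous. If $T = dd^\dag$, then $d$ has dense range exactly when each $T_t$ is injective, that is, when $h$ vanishes nowhere. So the condition on $d$ is that of Proposition~\ref{prop:factorisation}. That proposition and Theorem~\ref{thm:special} give the first statement, (a), and (b). For (c), the operator $\mu\mu^\dag = (d^\dag d)^3$ is the identity exactly when $d$ is an isometry, and $d$ has dense range.
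\end{proof}

When the products span a dense subspace, $d$ can be absorbed into the section.

\begin{corollary}\label{cor:dense}
  The dagger Frobenius semigroups whose multiplication has dense range are, up to unitary isomorphism, the $(p_*F,\mu_s)$ with $p$ a Hausdorff \'etale space, $F$ an operator bundle, and $s$ a bounded continuous section of $F$ that vanishes nowhere.
\end{corollary}
\begin{proof}
  If $\mu$ has dense range, then the construction in Proposition~\ref{prop:factorisation} has $E_0 = E$ and $d = h^{1/2}$. So $\mu = \mu_s$ for $s = h^{3/2}r$. Conversely, any such $s$ arises from $r = s/\|s\|$ and $h = \|s\|^{2/3}$, and $\mu_s\mu_s^\dag = \|s\|^2$ has dense range.
\end{proof}

\begin{example}
  Over a point, $E_0$ is a direct summand of $E$, and $d$ vanishes on its complement. So every dagger Frobenius semigroup in $\cat{Hilb}$ is the direct sum of a Hilbert space with zero multiplication and blocks $(V_i \otimes W_i,\mu_{s_i})$, where $s_i \neq 0$ and $\sup_i\|s_i\|<\infty$. The commutative case of this is Poinsot's structure theorem~\cite{poinsot}.

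  Over other spaces the zero part need not split off. Take $X = [0,1]$ and $E = C(X)$, with $\mu(x \otimes z)(t) = t\,x(t)z(t)$. Then $Y = (0,1]$ and $p_*F = C_0(Y)$, and $d$ multiplies by $t^{1/3}$.
\end{example}

\section{Units}\label{sec:units}

We now see what a unit adds, and recover the main theorem of~\cite{hr} with fewer hypotheses. A \emph{finite C*-bundle} is a locally trivial bundle of C*-algebras of bounded finite dimension. We write $\tr$ for the sum of the usual traces of the matrix blocks of a fibre. The involution on a dagger Frobenius structure is taken to be the one with $L_{x^*} = L_x^\dag$; the mirror convention follows by reversing the multiplication.

\begin{lemma}\label{lem:matrix}
  Let $s$ be a continuous section of an operator bundle $F$. Suppose that each operator $s(y) \colon \overline{W_y} \to V_y$ is invertible, and that $\dim V_y$ is locally constant. Then $(F,\mu_s)$ is a locally trivial bundle of matrix C*-algebras with $L_{a^*} = L_a^\dag$. Its inner product is $\inprod{a}{b} = \tr(\rho\, a^*b)$ for a continuous positive invertible section $\rho$, which is locally $(ss^\dag)^{-1}$.
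\end{lemma}
\begin{proof}
  An invertible Hilbert--Schmidt operator acts between spaces of the same finite dimension. Fields of locally constant finite dimension are locally trivial, by the Gram--Schmidt process. So locally $F = U \times \M_n$. The change of coordinates $x \mapsto xs^\dag$ turns $\mu_s$ into the ordinary matrix product, and the inner product into $\tr((ss^\dag)^{-1}a^\dag b)$. The adjoint of left multiplication by $a$ is left multiplication by $a^\dag$. Hence the involution and $\rho$ do not depend on the chart.
\end{proof}

\begin{theorem}\label{thm:unital}
  Let $X$ be a locally compact Hausdorff space. Up to unitary isomorphism, the dagger Frobenius structures in $\HilbX$ are the finite C*-bundles over $X$ with inner product $\tr(\rho\, a^*b)$, where $\rho$ is a continuous positive invertible section such that $\rho$ and $\rho^{-1}$ are bounded. The structure is special if and only if $\tr(\rho^{-1}) = 1$ on each block.

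  Hence the category of finite C*-bundles and fibrewise $*$-homomorphisms is equivalent to that of dagger Frobenius structures and $*$-homomorphisms, and also to its full subcategory of special ones.
\end{theorem}
\begin{proof}
  Let $E \neq 0$ have a unit $\eta$. Then $\mu$ is surjective, so $E = (p_*F,\mu_s)$ by Corollary~\ref{cor:dense}. The components $\eta(y) \in F_y$ form a continuous section, and the unit laws say that $\eta(y)$ is inverse to $s(y)^\dag$. Thus
  \[
    n(y) = \dim V_y = \inprod{s(y)}{\eta(y)}
  \]
  is finite and continuous, so Lemma~\ref{lem:matrix} applies. By the Cauchy--Schwarz inequality, $1 \leq n(y) \leq \|\mu\|\|\eta(y)\|$. Therefore
  \[
    \dim E_t = \sum_{y \in Y_t} n(y)^2 \leq \|\mu\|^2\|\eta\|^2 .
  \]
  Given $t_0$, choose disjoint sheets $U_1,\ldots,U_k$ through the finitely many points of $Y_{t_0}$. The function $\|\eta(t)\|^2 - \sum_i \|\eta(s_{U_i}(t))\|^2$ is continuous near $t_0$ and vanishes at $t_0$. It is at least $\|\mu\|^{-2}$ whenever $Y_t$ has a point outside these sheets. So near $t_0$ there are no such points, and $E$ is a finite C*-bundle. We have $\tr\rho(t) = \|\eta(t)\|^2$, and $\tr(\rho^{-1}) = \|s(y)\|^2 \leq \|\mu\|^2$ on the block $F_y$. So $\rho$ and $\rho^{-1}$ are bounded.

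  Conversely, take a finite C*-bundle with such a $\rho$. On a block, $a \mapsto a\rho^{1/2}$ is a unitary onto $(\M_n,\mu_s)$ with $s = \rho^{-1/2}$. So the Frobenius law holds, $\mu\mu^\dag = \tr(\rho^{-1})$ on that block, and the multiplication and unit are uniformly bounded. They and their adjoints are locally given by continuous matrices, and hence are morphisms.

  Every finite C*-bundle has a special structure, namely $\rho = n$ on blocks $\M_n$. For any $\rho$ as above, the Hilbert norms and C*-norms of the fibres are uniformly equivalent. So a continuous family of $*$-homomorphisms is uniformly bounded, and it is adjointable because it is locally a continuous matrix. Conversely, a $*$-homomorphism of Frobenius structures is such a family. This proves the equivalences.
\end{proof}

\section{Commutativity}\label{sec:commutativity}

Next we turn to H*-algebras, and in particular to the commutative ones that~\cite{hr} asks about. The following is axiom (H) of~\cite{ah}, imposed on both sides. As there, we combine it with speciality.

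\begin{definition}
  A semigroup $(E,\mu)$ in $\HilbX$ is an \emph{H*-algebra} when for each morphism $x \colon C_0(X) \to E$ there is a morphism $x^* \colon C_0(X) \to E$ with $L_{x^*} = L_x^\dag$ and $R_{x^*} = R_x^\dag$.
\end{definition}

\begin{theorem}\label{thm:hstar}
  Up to unitary isomorphism, the special H*-algebras in $\HilbX$ are the $p_*F$, where $p \colon Y \to X$ is a Hausdorff \'etale space, and $F$ is a locally trivial bundle of matrix C*-algebras over $Y$ with inner product $n\tr(a^*b)$ on fibres $\M_n$.
\end{theorem}
Neither $n$ nor the number of sheets has to be bounded.
\begin{proof}
  In an H*-algebra, associativity gives $L_x^\dag\mu = \mu(L_x^\dag \otimes 1)$. So $\mu^\dag L_x = (L_x \otimes 1)\mu^\dag$ for all $x \in E$, which is the Frobenius law (compare~\cite{ah}). A special H*-algebra therefore comes from a Rees bundle $(p,F,r)$.

  On a block, $L_x$ is left composition with $xr^\dag$, and $R_x$ is right composition with $r^\dag x$. The axiom thus reads $x^*r^\dag = rx^\dag$ and $r^\dag x^* = x^\dag r$. Hence
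  \[
    r^\dag r\, x^\dag = r^\dag x^* r^\dag = x^\dag\, rr^\dag
  \]
  for every $x$ in the block. Letting $x$ range over operators of rank one shows that $r^\dag r$ and $rr^\dag$ are the same scalar. As $\|r\| = 1$, both $V$ and $W$ have some finite dimension $n$, and that scalar is $1/n$. Moreover $1/n = \inprod{r}{[r,r,r]}$ is continuous on $Y$. Lemma~\ref{lem:matrix} now applies, with $\rho = n$.

  Conversely, a bundle as in the statement is an operator bundle under $[a,b,c] = n\,ab^*c$, with unit section $r = 1/n$, and $\mu_r$ is its multiplication. The pointwise involution is isometric and preserves compactly supported continuous sections of $F$. Hence it preserves bounded continuous sections of $p_*F$, and it provides $x^*$.
\end{proof}

For a Hausdorff \'etale space $p$, write $\ell^2(p) = p_*(Y \times \C)$. This is the completion of $C_c(Y)$ under $\inprod{x}{z}(t) = \sum_{y \in Y_t} \overline{x(y)}z(y)$, with pointwise multiplication.

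\begin{theorem}\label{thm:commutative}
  Let $X$ be a locally compact Hausdorff space. For a commutative special semigroup $E$ in $\HilbX$, the following are equivalent:
  \begin{enumerate}[label=(\alph*)]
    \item $E$ is an H*-algebra;
    \item $E$ is dagger Frobenius;
    \item $E \simeq \ell^2(p)$ for a Hausdorff \'etale space $p \colon Y \to X$, unique up to isomorphism.
  \end{enumerate}
  Multiplicative morphisms $\ell^2(p) \to \ell^2(p')$ correspond to pairs of a clopen set $D \subseteq Y'$ and a covering map $g \colon D \to Y$ over $X$ whose fibres have bounded finite size and may be empty. The morphism sends $x$ to $x \circ g$, extended by zero.
\end{theorem}
\begin{proof}
  Theorem~\ref{thm:hstar} and its proof give (c)$\Rightarrow$(a)$\Rightarrow$(b). Assume (b). Commutativity gives $A = B$, so by Theorem~\ref{thm:point} all blocks are one-dimensional. Then $r$ trivialises $F$, and (c) follows from Theorem~\ref{thm:special}.

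  Let $f$ be a multiplicative morphism. For $y' \in Y'_t$, the functional $x \mapsto (f_tx)(y')$ on $\ell^2(Y_t)$ is bounded and multiplicative. So it is zero, or it is evaluation at a point $g(y')$. Let $D$ be the set where the latter happens. Then $f^\dag$ sends $r'(y')$ to $r(g(y'))$ on $D$, and to $0$ elsewhere. Since $f^\dag$ is continuous on total spaces, $D$ is clopen and $g$ is continuous. Being a map of \'etale spaces, $g$ is a local homeomorphism. The cardinality of $g^{-1}(y)$ is $\|f r(y)\|^2$, which is bounded and continuous in $y$. A local homeomorphism of Hausdorff spaces with fibres of locally constant finite size is a covering. Conversely, given such $D$ and $g$, pulling back along $g$ and summing over its fibres preserve compactly supported continuous functions. These operations are bounded and adjoint to each other, and the first is multiplicative.
\end{proof}

Dropping speciality does not produce branch points either. In Theorem~\ref{thm:main}, $\mu$ is commutative exactly when $\mu_r$ is, because $d^\dag$ is injective and $d$ has dense range. So every commutative dagger Frobenius semigroup factors through some $\ell^2(p)$.

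\begin{example}
  The universal covering $\mathbb{R} \to S^1$ gives a commutative special H*-algebra over $C(S^1)$ with fibres $\ell^2(\Z)$. The inclusion of an open set $U \subseteq X$ gives $C_0(U)$. The branched covering $z \mapsto z^2$ of the disc gives an example once its branch point is deleted; the fibre over the centre is then zero.
\end{example}

\section{The Brauer group}\label{sec:brauer}

Call a special dagger Frobenius semigroup \emph{central} when each fibre has exactly one block, so that $Y = X$. Theorem~\ref{thm:special} contains a version without units of the transitivity theorem~\cite[Theorem~9.7]{hr}: each special semigroup $p_*F$ is built from a commutative one $\ell^2(p)$ over $X$ and a central one $F$ over $Y$. This last section studies the central ones.

A central semigroup is \emph{split} when its operator bundle is $V \otimes W$ for fields $V$ and $W$ defined on all of $X$. Tensor products of central semigroups are central, and those of split ones are split. Call $E$ and $E'$ \emph{Brauer equivalent} when $E \otimes S$ and $E' \otimes S'$ are unitarily isomorphic semigroups for some split $S$ and $S'$.

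We use Dixmier--Douady theory in the following form; see~\cite{dd}, \cite[Chapter~10]{dixmier}, and~\cite[Chapters~5 and~6]{rw}. Continuous-trace C*-algebras with spectrum $X$ correspond to fields $\A$ of C*-algebras that are locally of the form $\K(V)$, for a field $V$ of nonzero Hilbert spaces. For paracompact $X$, such a field has a class $\delta(\A) \in H^3(X,\Z)$. This class is additive under fibrewise tensor products, takes every value, and vanishes if and only if $\A \simeq \K(V)$ globally.

If $F$ is an operator bundle, the sections $[x,x',-]$ generate a field $\A(F)$ of C*-algebras that is locally $\K(V)$. Put $\delta(F) = \delta(\A(F))$.

\begin{theorem}\label{thm:brauer}
  Let $X$ be a paracompact locally compact Hausdorff space. Brauer equivalence classes of central special dagger Frobenius semigroups in $\HilbX$ form a group under $\otimes$, and $\delta$ is an isomorphism from this group onto $H^3(X,\Z)$.
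\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:special}, $\delta$ is invariant under unitary isomorphism. It is additive because $\A(F \otimes F') \simeq \A(F) \otimes \A(F')$, and it vanishes on split semigroups.

  Suppose $\delta(F) = 0$, say $\A(F) \simeq \K(V)$. Put $W = \overline{V} \otimes_{\K(V)} F$. The canonical unitary $V \otimes W \simeq \K(V) \otimes_{\K(V)} F \simeq F$ carries $\K(V) \otimes 1$ onto $\A(F)$, and so preserves ternary products. Hence $F$ is split.

  For surjectivity, let $\A$ be locally of the form $\K(V)$, and let $F_t$ consist of the Hilbert--Schmidt elements of $\A_t$. Locally this is $V \otimes \overline{V}$. A section is continuous in $V \otimes \overline{V}$ exactly when it is continuous in $\A$ and has continuous Hilbert--Schmidt norm. So these local structures agree, and $F$ is an operator bundle with $\A(F) \simeq \A$. Locally $F$ has continuous sections consisting of projections of rank one. Patching them with a partition of unity gives a continuous positive section $s$ of trace one. Then $r = s/\|s\|$ is a unit section, and $(F,\mu_r)$ has class $\delta(\A)$.

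  Finally, suppose $\delta(E) = \delta(E')$, and choose $G$ with $\delta(G) = -\delta(E)$. Then $G \otimes E'$ and $G \otimes E$ are split, and $E \otimes (G \otimes E') \simeq E' \otimes (G \otimes E)$. So $E$ and $E'$ are Brauer equivalent.
\end{proof}

\begin{example}
  If a central semigroup has a unit, then $\A(F)$ is a locally trivial bundle of matrix algebras of bounded size by Theorem~\ref{thm:unital}. Its class is torsion, because that of an $\M_n$-bundle is killed by $n$. Over the sphere $S^3$, every central special dagger Frobenius structure is therefore split, whereas the Brauer group of Theorem~\ref{thm:brauer} is $\Z$.
\end{example}

\end{document}
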